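\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\qed}{\hfill$\square$\vskip.2cm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\caE}{{\cal E}}
\newcommand{\caJ}{{\cal J}}
\newcommand{\caK}{{\cal K}}
\newcommand{\caN}{{\cal N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large\bf
The Gevrey Threshold for Propagation of Analyticity\\
in Semilinear Weakly Hyperbolic Systems
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The subject of this paper is the semilinear system
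\begin{equation}
\label{eq:sys}
\partial_tU+\sum_{j=1}^dA_j(t)\,\partial_{x_j}U\ =\ f(t,x,U)\,,
\end{equation}
where $\sum A_j\xi_j$ has real eigenvalues of multiplicity at most $m$.
A solution that stays bounded in a Gevrey class of order $s<m/(m-1)$ is known
to inherit the analyticity of its data. In 2010 Spagnolo asked for a proof that
this bound is sharp, and for a smooth solution of a hyperbolic system that
ceases to be analytic at $t=0$. We provide both. For each $m\ge2$ we construct
a solution that vanishes for $t\le0$, lies in every Gevrey class of order
$s>m/(m-1)$, and is analytic at no positive time. At $s=m/(m-1)$ analyticity
still propagates. We also exhibit a hyperbolic equation with polynomial
coefficients for which zero Cauchy data have a nonzero smooth solution.
One proof uses a weight, and another a symmetrizer, of the kind in \cite{CNR2}.
\end{abstract}

\section{Introduction}

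\subsection{Analytic background}

In \eqref{eq:sys} the unknown takes values in $\RR^\nu$, the $A_j$ are real
matrices, and $f$ is a polynomial in $U$ whose coefficients are analytic in $x$.
Write $A(t,\xi):=\sum A_j(t)\xi_j$. The system is {\it hyperbolic of
multiplicity $m$} when, for $t\in\RR$ and $\xi\in\RR^d\setminus 0$, the
eigenvalues of $A(t,\xi)$ are real and the largest algebraic multiplicity that
occurs is $m$. A solution {\it propagates analyticity} when
\begin{equation}
\label{eq:prop}
U(0,\cdot)\ \mbox{is analytic}
\quad\Longrightarrow\quad
U(t,\cdot)\ \mbox{is analytic for }0\le t\le T\,.
\end{equation}

Look first at the linear case $f=B(t)U$. The Fourier modes do not interact.
Their growth is at most of the type
\begin{equation}
\label{eq:rho}
e^{C|\xi|^\rho},\qquad \rho\ :=\ \frac{m-1}{m}\,.
\end{equation}
This is the reason for the index $m/(m-1)$ in Bronshtein's theorem on Gevrey
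well posedness \cite{Br2}. Such growth cannot defeat exponential decay in $\xi$,
so every smooth periodic solution satisfies \eqref{eq:prop}.

For nonlinear $f$ the known results require some regularity in advance.
For strictly hyperbolic systems a Sobolev bound suffices, by work of
Lax \cite{Lax} and of Alinhac and M\'etivier \cite{AM}. For $m\ge 2$ it suffices
that $U$ be bounded in a Gevrey class $G^s$ with
\begin{equation}
\label{eq:known}
s\ <\ m/(m-1)\,.
\end{equation}
This is due to D'Ancona and Spagnolo \cite{DS} for coefficients depending on $t$,
and to Spagnolo and Taglialatela \cite{ST} for coefficients depending on $(t,x)$
with $d=1$. See \cite[Theorems B and C]{Sp}.

After stating these two theorems, Spagnolo \cite[Section 1]{Sp} poses the open
problem of proving that \eqref{eq:known} is sharp in either of them. He asks in
particular for a nonlinear hyperbolic system with a solution in $C^\infty(\RR^2)$
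that is analytic for $t<0$ but not at some point of the line $t=0$.
We know of no earlier answer to either question.

The linear examples showing that Bronshtein's index is optimal do not help.
They produce nonanalytic data for which there is no solution. Here the data are
analytic, so the Cauchy--Kovalevskaya theorem supplies an analytic solution.
For \eqref{eq:prop} to fail at once there must be a second one.
M\'etivier \cite{Me} showed that Holmgren's uniqueness theorem is false for
nonlinear systems, but the data in his examples are not analytic.

\subsection{Outline of the method}

Theorems \ref{thm:critical} and \ref{thm:sharp} show that for periodic solutions
of \eqref{eq:sys} the exact condition is $s\le m/(m-1)$.
Theorem \ref{thm:poly} answers Spagnolo's second question with a system that is
analytic in all of its variables.

Two of our tools are of the kind used in the analysis of a discrete scheme by Colombini, Nishitani
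and Rauch \cite{CNR2}, which rests on \cite{CNR1}. They conjugate by a weight that
decreases in time and is truncated at high frequency. The frozen matrix $M$ is
then damped, and $\int_0^\infty (e^{sM})^*e^{sM}ds$ is a symmetrizer regardless
of how the eigenvalues collide. Stability uniform in the truncation, together
with consistency, gives convergence.

Section \ref{sec:critical} uses a truncated weight of this kind to reach the
critical index. In Section \ref{sec:sharp} the counterexample is obtained, from
stability and consistency, as a limit of truncated cascades. At each step of a
cascade, waves are amplified at nearly the rate \eqref{eq:rho}, and their beats
provide the data for waves of lower frequency. Coefficients depending on $t$
switch these steps on and off.

Analytic coefficients cannot be switched. In Section \ref{sec:poly} we conjugate
instead by a weight that is infinite at $t=0$ and is too weak to damp all
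frequencies. For each high positive frequency the symmetrizer is indefinite on
one interval of time. At the start of the interval a solvability condition
appears. At its end a free amplitude appears. The nonlinearity lets the free
amplitudes at high frequency meet the conditions at lower frequency.

Other ingredients are borrowed as follows. Estimates by partial products of the
characteristic polynomial go back to Peyser \cite{Pe}. Coefficients made of
pulses that accumulate at one instant are used by Colombini and Spagnolo
\cite{CS}. The cancellation of a slow error by products of fast waves is Nash's
device \cite{Na}. Cascades from infinite frequency produce nonuniqueness for the
Navier--Stokes equations in \cite{CP,CDP}. The linear operator in
Theorem \ref{thm:poly} is of the type studied by Ivrii \cite{Iv}.

\section{Main theorems}

\subsection{Definition of the Gevrey norms}

All functions are periodic in $x$. Let $\TT=\RR/2\pi\ZZ$, and let $\hat u(n)$
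denote the Fourier coefficients of $u$.

\begin{definition}\rm
For $0<\sigma\le1$ and $r>0$ set
\[
\|u\|_{\sigma,r}\ :=\ \sum_{n\in\ZZ^d}e^{r|n|^\sigma}\,|\hat u(n)|\,.
\]
A function belongs to $G^s$ if $\|u\|_{1/s,r}<\infty$ for some $r>0$.
A family is {\it bounded in $G^s$} if it is bounded in one of these norms.
\end{definition}

These are the usual Gevrey classes, and $G^1$ is the class of analytic functions.
The norms are submultiplicative because $|n|^\sigma$ is subadditive.

\subsection{The threshold}

\begin{theorem}
\label{thm:critical}
Suppose that $A_j\in C^\infty(\RR)$ and that \eqref{eq:sys} is hyperbolic of
multiplicity $m\ge2$. Suppose that $f$ is a polynomial in $U$ with continuous
coefficients that are bounded in $G^1$ for $0\le t\le T$. Then \eqref{eq:prop}
holds for every solution $U\in C^1([0,T]\times\TT^d)$ that is bounded in
$G^{m/(m-1)}$.
\end{theorem}

\begin{theorem}
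\label{thm:sharp}
Let $m\ge2$ and $\nu=2m+2$. There exist a real matrix $A\in C^\infty(\RR)$ and a
homogeneous quadratic map $f:\RR^\nu\to\RR^\nu$ such that
\[
\partial_tU+A(t)\,\partial_xU\ =\ f(U)
\]
is hyperbolic of multiplicity $m$ and has a real solution
$U\in C^\infty(\RR\times\TT)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $U=0$ for $t\le0$.
\item[\rm(ii)] On bounded time intervals, $U$ is bounded in $G^s$ for every
$s>m/(m-1)$.
\item[\rm(iii)] For every $t>0$, $U(t,\cdot)\notin G^{m/(m-1)}$. In particular
$U(t,\cdot)$ is not analytic.
\end{itemize}
\end{theorem}

This system has one space variable and coefficients depending only on $t$.
It therefore has both of the forms considered in \cite[Theorems B and C]{Sp}.

\subsection{Equations analytic in all variables}

\begin{theorem}
\label{thm:poly}
Let $s>8$. There exist $T>0$ and a complex valued
$u\in C^\infty((-\infty,T]\times\TT)$, bounded in $G^s$, such that
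\begin{equation}
\label{eq:poly}
\partial_t^2u-t^4\,\partial_x^2u+i\,\partial_xu\ =\ |u|^2,
\qquad u=0\ \mbox{ for }t\le0\,,
\end{equation}
and every point of the line $t=0$ belongs to ${\rm supp}\,u$.
\end{theorem}

With $v=\partial_tu-t^2\partial_xu$, equation \eqref{eq:poly} becomes
\[
\partial_tu-t^2\partial_xu=v,\qquad
\partial_tv+t^2\partial_xv+(2t+i)\,\partial_xu=|u|^2.
\]
The real and imaginary parts satisfy a real $4\times4$ system with
characteristic speeds $\pm t^2$. The substitution $t=T\tanh t'$ gives the next
statement.

\begin{corollary}
There is a real hyperbolic system $\partial_tU+A(t)\partial_xU=f(t,U)$, with $A$
and $f$ analytic and $f$ of degree two in $U$, that has a solution
$U\in C^\infty(\RR^2)$ vanishing for $t\le0$ and analytic at no point of the line
$t=0$.
\end{corollary}

\begin{remark}\rm
The problem in \cite{Sp} requires the matrices to be analytic in $x$ only, and
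the matrix of Theorem \ref{thm:sharp} is not analytic in $t$. For real systems
analytic in $t$ as well, Theorem \ref{thm:poly} shows that a Gevrey hypothesis
is still needed. We do not determine the best index in that smaller class, and
the number $8$ is not claimed to be optimal.
\end{remark}

The three proofs are independent. Each of the following sections has its own
notation.

\section{Propagation at the critical index}
\label{sec:critical}

\subsection{Estimate for one frequency}

For $n\in\ZZ^d$, $a\ge1$ and $[t_0,t_1]\subset[0,T]$ set
\[
\gamma:=a\,(1+|n|^\rho),\qquad
[g]:=\sup_{t_0\le t\le t_1}e^{-\gamma(t-t_0)}|g(t)|\,.
\]

\begin{proposition}
\label{pro:mode}
There are $a_0$ and $C_*\ge1$, independent of $n,t_0,t_1$, such that for
$a\ge a_0$ every $C^1$ solution of $v'+iA(t,n)v=F$ satisfies
\[
[v]\ \le\ C_*\,(1+|n|^\rho)\,|v(t_0)|+C_*\,a^{-1}\,[F]\,.
\]
\end{proposition}

\noindent
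{\bf Proof.} The case $n=0$ is immediate, so let $n\ne0$. Let
$\lambda_1\le\dots\le\lambda_\nu$ be the eigenvalues of $A(t,n)$. By Bronshtein's
theorem on roots \cite{Br1,PR}, the ordered roots of a monic polynomial of degree
$\nu$ with only real roots, whose coefficients are $C^\nu$ on an open interval,
are Lipschitz on compact subintervals. The Lipschitz constant is bounded in terms
of the $C^\nu$ norms of the coefficients. By homogeneity, $|\lambda_j'|\le C|n|$
almost everywhere on $[0,T]$.

For $S\subset\{1,\dots,\nu\}$ let $p_S(t,\tau)=\prod_{j\in S}(\tau+i\lambda_j)$.
Let $P_S$ be the operator obtained by putting $\partial_t$ for $\tau$, with the
coefficients on the left. Write $p$ and $P$ when $S$ is the full set. Let $Q$ be
obtained in the same way from the adjugate matrix of $\tau+iA(t,n)$. Then
\[
(\partial_t+iA)\,Q\ =\ P+\dot Q\,,
\]
where the dot means that the coefficients are differentiated. The symbols of $Q$
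and $\dot Q$ are homogeneous of degree $\nu-1$ in $(\tau,n)$. Let $y$ solve
\[
(P+\dot Q)y=F,\qquad y^{(j)}(t_0)=0\ \ (j<\nu-1),\qquad y^{(\nu-1)}(t_0)=v(t_0)\,.
\]
Then $v=Qy$. Define
\[
E_{-1}=0,\qquad E_l=\sum_{|S|=l}[P_Sy]\ \ (0\le l<\nu),\qquad
E_\nu=\gamma|v(t_0)|+[Py]\,.
\]
For $j\notin S$ one has
\[
(\partial_t+i\lambda_j)P_Sy\ =\ P_{S\cup\{j\}}\,y
+\sum_{k\in S}i\lambda_k'\,P_{S\setminus\{k\}}\,y\,.
\]
Since $\lambda_j$ is real, $\gamma[g]\le\gamma|g(t_0)|+[g'+i\lambda_jg]$. Hence
$\gamma E_l\le C(E_{l+1}+|n|E_{l-1})$ for $0\le l<\nu$. Because $\rho\ge1/2$ one
has $\gamma^2\ge a^2|n|$. For $a\ge2C$, induction on $l$ then gives
$\gamma E_l\le2CE_{l+1}$. Thus $E_{\nu-k}\le C'\gamma^{-k}E_\nu$.

No root of $p$ has multiplicity above $m$. By partial fractions, the $p_S$ with
$\nu-m\le|S|\le\nu-1$ span the polynomials in $\tau$ of degree less than $\nu$.
They depend continuously on $(t,\xi)\in[0,T]\times\{|\xi|=1\}$, so on this compact
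set the monomials are combinations of them with bounded coefficients.
Homogeneity gives
\[
[Qy]+[\dot Qy]\ \le\ C\sum_{k=1}^m|n|^{k-1}E_{\nu-k}
\ \le\ C\sum_{k=1}^m|n|^{k-1}\gamma^{-k}E_\nu\ \le\ \frac Ca\,E_\nu\,,
\]
where the last step uses $k-1\le k\rho$ for $k\le m$. Insert
$E_\nu\le\gamma|v(t_0)|+[F]+[\dot Qy]$ and absorb the last term for large $a$.
\qed

\subsection{Proof of Theorem \ref{thm:critical}}

By hypothesis there are $r>0$ and $K>0$ with
\begin{equation}
\label{eq:K}
C_*\sum_n(1+|n|^\rho)\,e^{r(1+|n|^\rho)}\,|\hat U(t,n)|\ \le\ K/2,
\qquad 0\le t\le T\,.
\end{equation}
Decreasing $r$, we may also assume that
$\sum_n e^{r|n|^\rho}\sup_t|\hat U(t,n)|<\infty$.

Suppose that $U(t_0,\cdot)$ is analytic. By dominated convergence, for small
$\delta>0$ the left side of \eqref{eq:K} at $t=t_0$ remains at most $K$ when the
factor $e^{\delta|n|}$ is inserted. For $L>0$ and
$t_0\le t_1\le\min\{T,\,t_0+r/a\}$ introduce the truncated weight and the norm
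\[
W(t,n):=e^{(r-a(t-t_0))(1+|n|^\rho)+\delta\min\{|n|,L\}},\qquad
\caN(U):=\sum_n\sup_{t_0\le t\le t_1}W(t,n)\,|\hat U(t,n)|\,.
\]
The truncation makes $\caN(U)$ finite and continuous in $t_1$. It is at most $K$
when $t_1=t_0$.

The norm $\caN$ is submultiplicative. So for small $\delta$ one has
$\caN(f(\cdot,\cdot,U))\le\Phi(\caN(U))$, with an increasing polynomial $\Phi$
independent of $a,\delta,L,t_0,t_1$. Proposition \ref{pro:mode} yields
\[
\caN(U)\ \le\ K+C_*\,a^{-1}\,\Phi(\caN(U))\,.
\]
Fix $a\ge a_0$ with $C_*\Phi(2K)<aK$. By continuity, $\caN(U)<2K$ for all the
allowed $t_1$. Letting $L\to\infty$ shows that $U(t,\cdot)$ is analytic for
$t_0\le t\le\min\{T,\,t_0+r/a\}$. The step $r/a$ does not depend on $t_0$ or
$\delta$, so finitely many steps cover $[0,T]$.
\qed

\section{Loss of analyticity above the critical index}
\label{sec:sharp}

\subsection{The amplifying matrix}

Let $e_1,\dots,e_m$ be the standard basis of $\RR^m$. Let $J$ be the nilpotent
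Jordan block with ones above the diagonal, and let $\Lambda={\rm diag}(1,\dots,m)$.
Let $B=b\,e_me_1^{T}$, where $b=1$ for even $m$ and $b=i^{m-1}$ for odd $m$.
All three matrices are real. For $\kappa>0$ define
\[
M(\xi):=i\xi\,(J+\kappa\Lambda)+B,\qquad E(K,\xi):=\big(e^{KM(\xi)}\big)_{11}\,.
\]

\begin{lemma}
\label{lem:amp}
There are $\kappa,c,C>0$ such that $\|e^{KM(\xi)}\|\le Ce^{C|K|}$ for all real
$K,\xi$, and
\[
|E(K,\xi)|\ge e^{cK},\qquad
\sup_{0\le K'\le K}\|e^{K'M(\xi)}\|\le C\,|E(K,\xi)|
\]
whenever $|\xi-1|\le c$ and $K\ge C$.
\end{lemma}

\noindent
{\bf Proof.} The eigenvalues of $J+\kappa\Lambda$ are real and distinct, so
$R(J+\kappa\Lambda)$ is symmetric for some real $R=R^*>0$. Then
$RM+M^*R=RB+B^*R$ is independent of $\xi$. This gives the first bound.

Next take $\kappa=0$ and $\xi=1$. The eigenvalues of $M$ are the roots of
$\mu^m=b\,i^{m-1}$. For odd $m$ they are the roots of unity. For even $m$ the right
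side is not real, so no two roots are conjugate. In both cases exactly one root
$\mu$ has maximal real part, and ${\rm Re}\,\mu>0$ since the roots sum to zero.
Its spectral projector is $\Pi=m^{-1}\sum_{j=0}^{m-1}(M/\mu)^j$, and
$\Pi_{11}=1/m$. The gap and the inequalities ${\rm Re}\,\mu>0$, $\Pi_{11}\ne0$
persist for small $\kappa$ and $|\xi-1|$. There
$e^{KM}=e^{K\mu}(\Pi+O(e^{-c'K}))$ uniformly for $K\ge0$, with $c'>0$.
The other two bounds follow.
\qed

The constants $\kappa$ and $c$ are fixed for the rest of this section.

\subsection{Definition of the system}

Set
\[
N_k:=2^{k^3},\quad K_k:=2^{-k^2}N_k^\rho,\quad \eps_k:=e^{-cK_{k-1}/3},\quad
t_k:=2^{-k},\quad t_k':=\tfrac34\,t_k\,.
\]
As $k\to\infty$,
\begin{equation}
\label{eq:scales}
K_{k-1}=o(K_k),\qquad K_k=o(N_k^\rho),\qquad
N_k^\sigma=o(K_{k-1})\ \mbox{ for each }\sigma<\rho\,.
\end{equation}
Only indices $k\ge k_0$ are used, with $k_0$ large. The interval
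$[t_{k+1},t_k]$ is called {\it stage $k$}. Its midpoint is $t_k'$ and its sign is
$(-1)^k$.

The frequencies to be amplified in stage $k$ form the set $F_k$ given by
\[
F_{k_0}:=\{N_{k_0}\},\qquad F_{k+1}:=\{N_{k+1}\}\cup(N_{k+1}+F_k)\,.
\]
Thus $F_k\subset[N_k,N_k+2N_{k-1}]$ and $\#F_k\le k$. Let
\[
\Sigma_k:=\big\{|n\pm n'|\,:\,n,n'\in F_{k+1}\big\},\qquad
Z_k:=2(\Sigma_k\setminus F_k)\ \cup\ 3\Sigma_k\,.
\]
Since $\Sigma_k\subset[0,2N_{k-1}]\cup F_k\cup[2N_{k+1},\infty)$, the set $Z_k$
is disjoint from $2F_k$. It consists of at most $4(k+1)^2$ integers in
$[0,7N_{k+1}]$.

Fix $\phi\ge0$ of Gevrey order two, compactly supported in $(0,1)$, with
$\int\phi=1$. Define
\begin{align*}
\chi_k(t)&:=2^{-k^2}\,2^{k+2}\,\phi\big(2^{k+2}(t-t_k')\big),\\
g_k(t)&:=2^{-k^6}\prod_{\omega\in Z_k}(\partial_t^2+\omega^2)\,
\Big(10N_k\,\phi\big(10N_k(t-t_{k+1})\big)\Big).
\end{align*}
The support of $g_k$ is in the first half of stage $k$, and that of $\chi_k$ is in
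the second half. For fixed $j$, their derivatives of order $j$ are bounded by
$2^{-k^6+O(k^5)}$ and $2^{-k^2+O(k)}$ respectively. Hence the sums over $k$ below
are smooth on $\RR$.

Let $G_k(\omega):=\int g_k(t)e^{i\omega t}dt$. A product of nonzero integers has
modulus at least one, so
\begin{equation}
\label{eq:filter}
G_k=0\ \mbox{ on }\pm Z_k,\qquad
|G_k(2n)|\ge2^{-k^6-1}\ \mbox{ for }n\in F_k\,.
\end{equation}

The unknown is $U=(u^+,u^-,w^+,w^-)$ with $u^\pm\in\RR^m$ and $w^\pm\in\RR$.
With $D_\pm:=\pm\partial_x$ and $J_k:=J+\kappa N_k^{-1/m}\Lambda$, the system is
\begin{equation}
\label{eq:model}
\begin{split}
(\partial_t+D_\pm)u^\pm\ &=\sum_{(-1)^k=\pm1}
\Big(\chi_k\,(J_kD_\pm+B)\,u^\pm+g_k\,(D_\mp w^\mp)\,e_1\Big),\\
(\partial_t+2D_\pm)w^\pm\ &=\ (u_1^\pm)^2 .
\end{split}
\end{equation}
The matrix of $\partial_x$ is real and upper triangular. For large $k_0$ its
diagonal has $m$ entries within $1/2$ of $1$, $m$ entries within $1/2$ of $-1$,
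and the entries $\pm2$. For $t\le0$ the first two groups equal $\pm1$. So the
system is hyperbolic of multiplicity $m$.

The term $Bu^\pm$ can be removed. Let
$\Theta^\pm(t)=\int_0^t\sum_{(-1)^k=\pm1}\chi_k$ and take $e^{-\Theta^\pm B}u^\pm$
as new unknowns. This conjugates the matrix of $\partial_x$. It does not change
$u_1^\pm$, because the range of $B$ is $\RR e_m$. The new system has the form
required in Theorem \ref{thm:sharp}. It is therefore enough to find a solution of
\eqref{eq:model} with properties (i)--(iii).

\subsection{Stability on one stage}

Write $u^\pm(t,x)=v^\pm(t,\pm x-t)$. Reflection in $x$ exchanges the roles of the
two signs, so we describe a stage of sign $+$. On such a stage $v^-$ does not
depend on $t$. With $X:=v_1^-$, the equation for $w^-$ gives
\begin{equation}
\label{eq:XY}
D_-w^-(t,x)\ =\ X^2(-x-t)+Y(-x-2t)
\end{equation}
for a function $Y$ of one variable. Let $H_k:={\rm diag}(N_k^{-j/m})_{0\le j<m}$.
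Then $inJ_k+B=N_k^\rho\,H_kM(n/N_k)H_k^{-1}$. Define
\[
\caE_n(t,t'):=H_k\exp\Big(N_k^\rho\,M(n/N_k)\int_{t'}^t\chi_k\Big)H_k^{-1}.
\]
Note that $N_k^\rho\int\chi_k=K_k$. For $t,t'$ in stage $k$, in either order,
Duhamel's formula reads
\begin{equation}
\label{eq:duhamel}
\begin{split}
\hat v^+(t,n)\ &=\ \caE_n(t,t')\,\hat v^+(t',n)\\
&\quad+\caE_n(t,t_k')\,e_1\int_{t'}^tg_k(s)
\Big(e^{2ins}\,\widehat{X^2}(-n)+e^{3ins}\,\hat Y(-n)\Big)ds\,.
\end{split}
\end{equation}

\begin{proposition}
\label{pro:stab}
Let $\|\cdot\|$ be any of the norms $\|\cdot\|_{\sigma,r}$. Data of finite norm at
a time $t'$ of stage $k$ determine a unique solution on the whole stage. Two such
solutions satisfy
\[
\|U(t)-\tilde U(t)\|\ \le\ e^{CK_k}\,\big(1+\|U(t')\|+\|\tilde U(t')\|\big)^3\,
\|U(t')-\tilde U(t')\|\,,
\]
with $C$ independent of $k,\sigma,r$. If $t$ and $t'$ lie in the first half of the
stage, $e^{CK_k}$ may be replaced by $C$.
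\end{proposition}

\noindent
{\bf Proof.} Solve for $u^-,w^-,u^+,w^+$ in this order. They are polynomials in
the data of degrees $1,2,2,4$, formed by products, integrals in time and Fourier
multipliers. Translations are isometries. By Lemma \ref{lem:amp},
$\|\caE_n\|\le CN_ke^{CK_k}$ for all $n$, and $\caE_n=I$ in the first half of the
stage. By \eqref{eq:XY}, $Y$ contains one derivative of $w^-(t')$. This causes no
loss in \eqref{eq:duhamel}, since an integration by parts bounds
$n\int_{t'}^tg_k(s)e^{3ins}ds$ uniformly.
\qed

For $t\ge t_{k_0}$ the right side of the first equation in \eqref{eq:model}
vanishes. There the solution continues in both directions, in each norm, by
integration along characteristics.

\subsection{Consistency of the cascade}

Define real trigonometric polynomials $X_k$ with spectrum in $\pm F_k$ by
induction. Set $\hat X_k(N_k):=\eps_k$, and determine the other coefficients of
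$X_{k+1}$ from
\begin{equation}
\label{eq:recursion}
2\,\eps_{k+1}\,G_k(2n)\,\overline{\hat X_{k+1}(N_{k+1}+n)}
\ =\ \frac{\hat X_k(n)}{E(K_k,n/N_k)}\,,\qquad n\in F_k\,.
\end{equation}
If $|\hat X_k|\le1$, then Lemma \ref{lem:amp} and \eqref{eq:filter} bound the new
coefficients by $2^{k^6}e^{-2cK_k/3}\le\eps_{k+1}$. Therefore
$|\hat X_k|\le\eps_k$ for all $k$.

Let $\Xi_k$ be the real function with spectrum in $\pm F_k$ whose coefficients on
$F_k$ are the right side of \eqref{eq:recursion}. Solve \eqref{eq:model} on
$[t_k',t_k]$, starting with $v^\pm(t_k')=\Xi_ke_1$ for the sign of the stage and
with all other components zero. Denote this solution by $V_k(t)$, and set
$W_k:=V_k(t_k)$.

For the sign of stage $k$, the state $W_k$ has $v_1^\pm=X_k$, and its component
$w^\pm$ has spectrum in $\pm F_k\pm F_k$. The components of the opposite sign
vanish. The last bound of Lemma \ref{lem:amp} and \eqref{eq:scales} show that for
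$\sigma<\rho$ and large $k$,
\begin{equation}
\label{eq:Vk}
\|V_k(t)\|_{\sigma,1}\ \le\ C\,k\,N_k\,e^{(2N_k)^\sigma}\eps_k\ \le\ \eps_k^{4/5}.
\end{equation}

\begin{proposition}
\label{pro:cons}
Let $U_k$ be the solution on stage $k$ with $U_k(t_{k+1})=W_{k+1}$. For
$\sigma<\rho$ and all sufficiently large $k$,
\[
\|U_k(t)\|_{\sigma,1}\le\eps_k^{3/4},\qquad
\|U_k(t_k)-W_k\|_{\sigma,1}\le\eps_{k+1}^{3/4}\,.
\]
\end{proposition}

\noindent
{\bf Proof.} Take the sign $+$. In \eqref{eq:XY} one has $X=X_{k+1}$, and both
$X^2$ and $Y$ have spectrum in $\pm\Sigma_k$. By \eqref{eq:duhamel},
\[
\hat v^+(t_k',n)=\big(G_k(2n)\,\widehat{X^2}(-n)+G_k(3n)\,\hat Y(-n)\big)e_1\,.
\]
By \eqref{eq:filter} the second term is zero, and the first is zero unless
$n\in\pm F_k$. An element $n\in F_k$ is a sum of two elements of $\pm F_{k+1}$
only as $(N_{k+1}+n)-N_{k+1}$. Thus
$\widehat{X^2}(n)=2\eps_{k+1}\hat X_{k+1}(N_{k+1}+n)$, and \eqref{eq:recursion}
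gives $v^+(t_k')=\Xi_ke_1$ exactly.

Consequently the components $u^+$ of $U_k$ and $V_k$ agree on $[t_k',t_k]$. Their
components $w^+$ differ by a translate of $w^+(t_k')$. On the first half of the
stage all of $U_k$ is $O(\|W_{k+1}\|_{\sigma,1})$, by Proposition \ref{pro:stab}.
The components $u^-,w^-$ satisfy this bound on the whole stage. Now use
\eqref{eq:Vk}.
\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $U^{(j)}$ be the solution for $t\ge t_j$ with $U^{(j)}(t_j)=W_j$. Fix
$\sigma<\rho$ and write $\|\cdot\|=\|\cdot\|_{\sigma,1}$. We claim that there is
$k_1=k_1(\sigma)$ such that for $k_1\le k<j$,
\begin{equation}
\label{eq:course}
\|U^{(j)}(t_k)-W_k\|\le\eps_{k+1}^{1/2},\qquad
\|U^{(j)}(t)\|\le\eps_k^{1/2}\ \mbox{ on stage }k\,.
\end{equation}
The first inequality is trivial for $k=j$. If it holds with $k+1$ in place of $k$,
Proposition \ref{pro:stab} and \eqref{eq:scales} give, on stage $k$,
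\[
\|U^{(j)}(t)-U_k(t)\|\ \le\ 27\,e^{CK_k}\,e^{-cK_{k+1}/6}\ \le\ \eps_{k+1}\,.
\]
Proposition \ref{pro:cons} then gives both inequalities for $k$. This proves the
claim by downward induction.

At time $t_j$ the solutions $U^{(j+1)}$ and $U^{(j)}$ differ by at most
$e^{-cK_j/6}$. Up to time $t_{k_1}$ this difference grows by a factor at most
$\prod_{k_1\le k<j}27e^{CK_k}=e^{o(K_j)}$. So the differences are summable.
Only finitely many stages remain after $t_{k_1}$. Hence $U^{(j)}$ converges in
$\|\cdot\|$, locally uniformly for $t>0$, to a real solution $U$ that satisfies
\eqref{eq:course}. The limit does not depend on $\sigma$.

Set $U=0$ for $t\le0$. By \eqref{eq:course}, $U$ is continuous on $\RR$ in each
norm $\|\cdot\|_{\sigma,1}$ with $\sigma<\rho$. It therefore satisfies
\eqref{eq:model} in integrated form across $t=0$, and the equation shows that it
is smooth. This proves (i) and (ii).

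Suppose that $\|U(t)\|_{\rho,r}<\infty$ for some $t>0$ and $r>0$. Apply
Proposition \ref{pro:stab} backward in time with $\tilde U=0$. For large $k$ the
numbers $\ell_k:=\log(1+\|U(t_k)\|_{\rho,r})$ are finite and satisfy
$\ell_{k+1}\le4\ell_k+CK_k$. By \eqref{eq:scales}, $\ell_k=O(K_{k-1})$.
On the other hand \eqref{eq:course} gives $|\hat U(t_k,N_k)|\ge\eps_k/2$, so
$\ell_k\ge rN_k^\rho-O(K_{k-1})$. This contradicts \eqref{eq:scales} and proves
(iii).
\qed

\section{Nonuniqueness with polynomial coefficients}
\label{sec:poly}

\subsection{The equation after conjugation}

Let $P:=\partial_t^2-t^4\partial_x^2+i\partial_x$ and $0<T\le1$. At frequency $n$
the linear problem with zero data is
\begin{equation}
\label{eq:ode}
y''-q_n\,y=F,\qquad y(0)=y'(0)=0,\qquad q_n(t):=n-t^4n^2 .
\end{equation}
Define
\[
\varphi:=t^{-1/2},\qquad \gamma:=-\varphi'=\tfrac12\,t^{-3/2},\qquad
\Gamma:=\gamma^2-\gamma',\qquad V_n:=\Gamma-q_n\,.
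\]
The weighted unknowns $z=e^\varphi y$ and $\tilde z=e^\varphi(y'+\gamma y)$
satisfy, with $h=e^\varphi F$,
\begin{equation}
\label{eq:conj}
\begin{pmatrix}z\\ \tilde z\end{pmatrix}'
=M\begin{pmatrix}z\\ \tilde z\end{pmatrix}+\begin{pmatrix}0\\ h\end{pmatrix},
\qquad
M:=\begin{pmatrix}-2\gamma&1\\ -V_n&0\end{pmatrix}.
\end{equation}
Where $V_n>0$ the matrix $M$ is damped. With $\Pi={\rm diag}(1,0)$, the
construction of \cite{CNR1,CNR2} gives the symmetrizer
\[
R\ :=\ 4\gamma V_n\int_0^\infty(e^{sM})^*\,\Pi\,e^{sM}\,ds\ =\ {\rm diag}(V_n,1),
\qquad RM+M^*R=-4\gamma V_n\Pi\,.
\]
The matrix ${\rm diag}(V_n,1)$ becomes indefinite for the frequencies in
\[
S\ :=\ \{n\in\ZZ\,:\,V_n(t)<0\mbox{ for some }t\in(0,T]\}\,.
\]
The function $V_n$ is strictly convex and tends to $+\infty$ at $t=0$. So for
$n\in S$ the set where $V_n\le0$ is an interval $[s_n,s_n']\subset(0,T]$ with
$s_n<s_n'$.

For $n\in S$ one has $q_n>0$ on $[0,s_n']$. Hence $\psi''=q_n\psi$ has a positive
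decreasing solution $\psi_n$ on this interval with $\psi_n'=-\gamma\psi_n$ at
$s_n'$. Set
\[
\beta_n:=-\psi_n'/\psi_n,\qquad \Psi_n:=e^{-\varphi}\psi_n,\qquad
\caJ_n(F):=\int_0^{s_n'}\psi_nF\,dt\,,
\]
and normalize by $\Psi_n(s_n)=1$.

\begin{lemma}
\label{lem:psi}
There are $c_0,C_0>0$, independent of $T$, such that the following hold for
$n\in S$.
\begin{itemize}
\item[\rm(i)] $0<n\le C_0\,s_n^{-3}$.
\item[\rm(ii)] $\Psi_n$ first increases and then decreases, and $\Psi_n\le1$ on
$[s_n,s_n']$.
\item[\rm(iii)] For $0<t\le s_n$ one has
$\gamma(s_n)\le\beta_n(t)\le\gamma(t)+3/(4t)$ and
\[
\exp\big(-\tfrac38\,\varphi(t)\,(s_n/t-1)^2\big)\ \le\ \Psi_n(t)\ \le\ (s_n/t)^{3/4}.
\]
\item[\rm(iv)] $\Psi_n(t)\le e^{-c_0\varphi(s_n)}$ for $2s_n\le t\le s_n'$.
\end{itemize}
\end{lemma}

\noindent
{\bf Proof.} Omit the index $n$. Since $q$ is concave, $V(s)=0$ and $V'(s)\le0$,
\[
0<n=q(0)\le q(s)-sq'(s)\le\Gamma(s)-s\Gamma'(s)\,.
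\]
This is (i).

The function $\delta:=\beta-\gamma=-\Psi'/\Psi$ satisfies
$\delta'=(\beta+\gamma)\delta+V$ and $\delta(s')=0$. Thus
\begin{equation}
\label{eq:delta}
\delta(t)\ =\ -\int_t^{s'}V(\tau)\,\exp\Big(-\int_t^\tau(\beta+\gamma)\Big)\,d\tau\,.
\end{equation}
So $\delta\ge0$ on $[s,s']$. On $(0,s)$ one has $\delta'=V>0$ at any zero of
$\delta$, so $\delta$ changes sign at most once. As $\Psi(0+)=0$, this gives (ii).

Next, $\beta'=\beta^2-q$ is negative at $s'$, and
$(\beta')'-2\beta\beta'=-q'\ge0$. Hence $\beta'<0$ on $[0,s']$. For $t\le s$ it
follows that
\[
\gamma(s)\le\beta(s)\le\beta(t)\le q(t)^{1/2}\le\Gamma(t)^{1/2}\le\gamma(t)+3/(4t)\,.
\]
Insert these bounds in $\Psi(t)=\exp\int_t^s(\beta-\gamma)$, and use that
$|\gamma'|=\frac34t^{-5/2}$ decreases. This proves (iii).

Finally let $2s\le s'$. Then $V\le0$ at $s$ and at $2s$, while $V''\ge3t^{-5}$.
Therefore $V\le-cs^{-3}$ on $[5s/4,7s/4]$. Also $\beta+\gamma\le Cs^{-3/2}$ on
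$[s,s']$. By \eqref{eq:delta}, $\delta\ge c's^{-3/2}$ on $[5s/4,3s/2]$.
Integration gives (iv).
\qed

\subsection{Weighted estimate uniform in the frequency}

\begin{proposition}
\label{pro:lin}
Let $F$ be real and continuous on $[0,T]$ with $e^\varphi F$ bounded. Suppose that
$n\notin S$, or that $n\in S$ and $\caJ_n(F)=0$. Then the solution of
\eqref{eq:ode} satisfies
\[
e^{\varphi(t)}|y(t)|\ \le\ 4\int_0^Te^\varphi|F|\,dt'\,,\qquad 0<t\le T\,.
\]
\end{proposition}

\noindent
{\bf Proof.} Let $I=\int_0^T|h|$. For fixed $n$, the inequality
$\int_0^te^{-\varphi}\le e^{-\varphi(t)}/\gamma(t)$ gives $z=O(\gamma^{-2})$ and
$\tilde z=O(\gamma^{-1})$. So $z$, $\tilde z$ and $V_nz^2$ tend to zero at $t=0$.

If $n\notin S$, let $t_*$ be the point of $(0,T]$ where $V_n$ is least. On
$(0,t_*]$ one has $V_n\ge0$ and $V_n'\le0$. The energy $E=V_nz^2+\tilde z^2$
defined by $R$ then satisfies $E'\le2E^{1/2}|h|$. Thus $|\tilde z|\le I$. Since
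$z'+2\gamma z=\tilde z$, also $|z|\le I$.

If $n\in S$, let $t_*=s_n'$. For $t\le t_*$,
\[
\Psi_n\,\big(z'+(\gamma+\beta_n)z\big)\ =\ \psi_ny'-\psi_n'y
\ =\ \int_0^t\Psi_nh\ =\ -\int_t^{t_*}\Psi_nh\,.
\]
Use the first integral where $\Psi_n$ increases and the second where it decreases.
This gives $|z'+(\gamma+\beta_n)z|\le I$, so $|z|\le I$. The identity also shows
that $\tilde z(t_*)=0$.

In both cases $V_n\ge0$ and $V_n'\ge0$ on $(t_*,T]$. By \eqref{eq:conj}, the
energy $\tilde E=z^2+\tilde z^2/(1+V_n)$ satisfies
$\tilde E'\le\tilde E+2\tilde E^{1/2}|h|$ there. Hence
$\tilde E^{1/2}\le e^{1/2}(\sqrt2+1)I\le4I$.
\qed

For $n\notin S$ let $G_nF$ be the solution of \eqref{eq:ode}. For $n\in S$ choose
$\vartheta_n\ge0$ in $C_0^\infty(0,s_n')$, supported where
$\Psi_n\ge\frac12\max\Psi_n$, with $\caJ_n(\vartheta_n)=1$. Let $G_nF$ be the
solution of \eqref{eq:ode} with source $F-\caJ_n(F)\vartheta_n$. This change at
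most triples $\int e^\varphi|F|$. Therefore, for all $n$,
\begin{equation}
\label{eq:Gn}
e^{\varphi}\,|G_nF|\ \le\ 12\int_0^Te^\varphi|F|\,dt\,.
\end{equation}

\subsection{Free waves and their products}

For $0<\eps\le10^{-3}$ and small $r>0$, let $N$ be the least integer with
$N\ge((1+\eps^2)r)^{-4}$. The zero of $q_N$ is $\tau:=N^{-1/4}$. It satisfies
$0\le(1+\eps^2)r-\tau=O(r^5)$.

\begin{lemma}
\label{lem:waves}
There are $c,C>0$ such that for $r\le r_0(\eps)$ there exist real functions
$y_j\in C^\infty(\RR)$, $N\le j\le N+C_0r^{-3}$, with the following properties.
\begin{itemize}
\item[\rm(i)] $y_j=0$ for $t\le r$, $|y_j|\le C$, and $y_N(\tau)\ge c$.
\item[\rm(ii)] $y_j''-q_jy_j$ is supported in $[r,\tau]$ and is bounded by
$e^{-3\varphi(r)}$.
\item[\rm(iii)] If $n\in S$ and $(1+\eps)^2r\le s_n\le(1+\eps)^4r$, then
\[
\int_r^{(1+\eps)^2r}\psi_n\,y_N\,y_{N+n}\,dt\ \ge\ e^{(1-11\eps^2)\varphi(r)}.
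\]
\end{itemize}
\end{lemma}

\noindent
{\bf Proof.} Let $\eta$ be the smooth function on $[1/2,2]$ with $\eta(1)=0$,
$\eta'<0$ and $\eta\,\eta'^2=1-s^4$. Let
\[
\caE(Z):=(1+|Z|)^{-1/4}\exp\big(-\tfrac23\max\{Z,0\}^{3/2}\big)\,.
\]
The Airy function satisfies $|\Ai|\le C\caE$ and $|\Ai'|\le C(1+|Z|)^{1/2}\caE$.
By the theorem on simple turning points \cite[Chapter 11, Theorem 3.1]{Ol}, for
$\lambda\ge1$ the equation $Y''=\lambda^2(1-s^4)Y$ has a real solution with
\begin{equation}
\label{eq:olver}
Y_\lambda(s)=|\eta'(s)|^{-1/2}\Big(\Ai\big(\lambda^{2/3}\eta(s)\big)
+O(\lambda^{-1})\,\caE\big(\lambda^{2/3}\eta(s)\big)\Big)
\end{equation}
uniformly on $[1/2,2]$. On this interval the equation bounds $|Y_\lambda'|$ by
$C\lambda$ times the maximum of $|Y_\lambda|$ within distance $1/\lambda$.
For $s>1$ the quantity $Y^2+Y'^2/(\lambda^2(s^4-1))$ does not increase. So
$Y_\lambda$ is uniformly bounded on $[1/2,\infty)$.

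Put $\lambda_j=j^{1/4}$. Then $\lambda_j=\tau^{-1}+O(1)$, and
$Y_{\lambda_j}(\lambda_jt)$ solves $y''=q_jy$. Define
$y_j(t):=\chi(t/r)\,Y_{\lambda_j}(\lambda_jt)$, where $0\le\chi\le1$ is smooth,
zero below $1$ and equal to one above $1+\eps^2/2$. Where the cutoff varies one
has $1/2<\lambda_jt\le1-\eps^2/4$. There $Y_{\lambda_j}$ and $Y_{\lambda_j}'$ are
$O(e^{-c_\eps/r})$. This proves (i) and (ii).

To prove (iii), let $Z_j(t)=\lambda_j^{2/3}\eta(\lambda_jt)$ and $Z=Z_N$. On the
interval of integration $-Z'$ is comparable to $r^{-5/3}$, and
$Z_j-Z=O(r^{1/3})$. Also $Z(\tau)=0$. By Lemma \ref{lem:psi}(iii), $\beta_n$ is
comparable to $r^{-3/2}$. Hence
\begin{equation}
\label{eq:psiZ}
\psi_n(t)\ =\ \psi_n(\tau)\,e^{\theta(t)\,r^{1/6}Z(t)},\qquad c\le\theta(t)\le C\,.
\end{equation}

Where $|t-\tau|\ge r^{4/3}$ one has $|Z|\ge cr^{-1/3}$. By \eqref{eq:olver} and
\eqref{eq:psiZ}, the integrand there is $O(\psi_n(\tau)\exp(-cr^{-1/6}))$.

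On the set $\Omega=\{|t-\tau|\le r^{4/3}\}$ one has
$(1+|Z|)^{1/2}|Z_j-Z|=O(r^{1/6})$. Therefore
\[
y_j\ =\ |\eta'(1)|^{-1/2}\Ai(Z)+O(r^{1/6})\,\caE(Z)\qquad\mbox{on }\Omega\,.
\]
Take $Z$ as variable of integration. From \eqref{eq:psiZ} and
$\int_{-L}^0\Ai^2\sim L^{1/2}/\pi$, used with $L=r^{-1/6}$, one finds
\[
\int_\Omega\psi_n\,\Ai(Z)^2dt\ \ge\ c\,r^{19/12}\psi_n(\tau),\qquad
\int_\Omega\psi_n\,\caE(Z)^2dt\ \le\ C\,r^{19/12}\psi_n(\tau)\,.
\]
So for small $r$ the integral in (iii) is at least $r^2\psi_n(\tau)$.

Finally, $\varphi(\tau)\ge(1-\eps^2/2)\varphi(r)$ and $s_n/\tau-1\le5\eps$.
Lemma \ref{lem:psi}(iii) gives $\psi_n(\tau)\ge e^{(1-10\eps^2)\varphi(r)}$, and
(iii) follows.
\qed

\subsection{Proof of Theorem \ref{thm:poly}}

Let $\sigma=1/s<1/8$ and $\|\cdot\|=\|\cdot\|_{\sigma,1}$. All functions below
have real Fourier coefficients. This property is preserved by products and by
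complex conjugation. Fix $\eps\le10^{-3}$ with $200\eps^2\le c_0$. The estimates
that follow hold when $T$ is small, depending on $\eps$ and $\sigma$. Set
\[
t_k:=(1+\eps)^{-2k}\,T,\qquad \varphi_k:=\varphi(t_k)=(1+\eps)^k\varphi(T),\qquad
\alpha_k:=e^{-(1/2+\eps^2)\varphi_k}.
\]
The sets $S_k:=\{n\in S:\ t_{k-1}\le s_n<t_{k-2}\}$, $k\ge2$, form a partition of
$S$. Let $N_k$, $\tau_k$ and $y_{k,j}$ be given by Lemma \ref{lem:waves} with
$r=t_k$.

\medskip\noindent
{\bf The unknowns.} Let $\caK$ be the set of pairs $(a,w)$, where
$a=(a_n)_{n\in S}$ is real, $w$ has Fourier coefficients continuous on $[0,T]$,
and
\[
|a_n|\le e^{-100\eps^2\varphi_k}\ \ (n\in S_k),\qquad \|w(t)\|\le e^{-\varphi(t)}.
\]
For $(a,w)\in\caK$ and $k\ge2$ define
\[
v_k:=\alpha_k\,y_{k,N_k}\,e^{iN_kx},\qquad
b_k:=\alpha_k\sum_{n\in S_k}a_n\,y_{k,N_k+n}\,e^{i(N_k+n)x},
\]
and let $v_1=b_1=0$. Set
\[
u:=w+\sum_k(v_k+b_k),\qquad H:=|u|^2-\sum_kP(v_k+b_k)\,.
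\]
The equation to be solved is $Pw=H$. Since $N_k^\sigma=o(\varphi_k)$ and
$\#S_k\le C_0t_k^{-3}$,
\begin{equation}
\label{eq:vb}
\|v_k\|\le e^{-\varphi_k/2},\quad
\|b_k\|\le e^{-(1/2+100\eps^2)\varphi_k},\quad
\|P(v_k+b_k)\|\le e^{-3\varphi_k}.
\end{equation}

\medskip\noindent
{\bf Estimate of the source.} Let $t_j\le t\le t_{j-1}$ with $j\ge1$. The terms
with $k<j$ vanish, so
\begin{equation}
\label{eq:rest}
\|u-v_j-b_j\|\ \le\ 4\,e^{-\varphi_{j+1}/2}\ =\ 4\,e^{-(1+\eps)\varphi_j/2}.
\end{equation}
Moreover $P(v_k+b_k)=0$ on this interval for $k\ne j$. Define $H^\sharp$ there by
\[
H\ =\ |v_j|^2+2\,{\rm Re}\,(\bar v_j\,b_j)+H^\sharp .
\]
Use \eqref{eq:vb}, \eqref{eq:rest}, $200\eps^2<\eps/2$ and
$\varphi(t)\le\varphi_j$. On all of $(0,T]$ this gives
\begin{equation}
\label{eq:H}
e^\varphi\|H^\sharp\|\ \le\ 2\,e^{-200\eps^2\varphi},\qquad e^\varphi\|H\|\ \le\ 5\,.
\end{equation}

The function $|v_j|^2$ does not depend on $x$, and ${\rm Re}\,(\bar v_jb_j)$ has
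spectrum in $\pm S_j$. All elements of $S$ are positive. Hence for $n\in S_k$,
\begin{equation}
\label{eq:Jn}
\begin{split}
\caJ_n\big(\hat H(\cdot,n)\big)\ &=\ c_n\,a_n
+\int_0^{s_n'}\Psi_n\,e^\varphi\,\widehat{H^\sharp}(t,n)\,dt\,,\\
c_n\ &:=\ \alpha_k^2\int_{t_k}^{t_{k-1}}\psi_n\,y_{k,N_k}\,y_{k,N_k+n}\,dt\,.
\end{split}
\end{equation}
Lemma \ref{lem:waves}(iii) gives $c_n\ge e^{-13\eps^2\varphi_k}$. Split the
integral containing $H^\sharp$ at $2s_n$. By Lemma \ref{lem:psi} and \eqref{eq:H},
its modulus is at most
\begin{equation}
\label{eq:junk}
10\,e^{-200\eps^2\varphi(2s_n)}+2\,e^{-c_0\varphi(s_n)}
\ \le\ 12\,e^{-140\eps^2\varphi_k},
\end{equation}
because $\varphi(2s_n)\ge\frac7{10}\varphi_k$.

\medskip\noindent
{\bf The fixed point.} Map $(a,w)$ to $(a^*,w^*)$, where
\[
a_n^*:=a_n-c_n^{-1}\caJ_n\big(\hat H(\cdot,n)\big),\qquad
\widehat{w^*}(\cdot,n):=G_n\hat H(\cdot,n)\,.
\]
By \eqref{eq:Jn} and \eqref{eq:junk}, $|a_n^*|\le12e^{-127\eps^2\varphi_k}$ for
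$n\in S_k$. By \eqref{eq:Gn} and \eqref{eq:H},
$\|w^*(t)\|\le60\,T\,e^{-\varphi(t)}$. So for small $T$ the map sends $\caK$ into
itself.

Regard $\caK$ as a closed convex subset of $\RR^S\times C([0,T])^\ZZ$ with the
product topology. The tails of the series defining $u$ and $H$, and of the Fourier
series of $w$, are small uniformly on $\caK$. Hence convergence in $\caK$ implies
uniform convergence of $H$. The $\caJ_n$ are continuous on $C([0,T])$, and the
$G_n$ are compact operators on that space. Thus the map is continuous and its
image lies in a product of compact sets. The Schauder--Tychonoff theorem provides
a fixed point.

At the fixed point $\caJ_n(\hat H(\cdot,n))=0$ for every $n\in S$. So for every
$n\in\ZZ$, $\hat w(\cdot,n)$ solves \eqref{eq:ode} with $F=\hat H(\cdot,n)$.
The norm $\|u(t)\|$ is bounded and tends to zero at $t=0$. Extend $u$ by zero to
$t<0$. It is continuous with values in $C^\infty(\TT)$ and satisfies
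\[
u(t)\ =\ \int_0^t(t-t')\,\big(t'^4\partial_x^2u-i\partial_xu+|u|^2\big)(t')\,dt'\,.
\]
Hence $u$ is smooth, bounded in $G^s$, and solves \eqref{eq:poly}.

By Lemma \ref{lem:waves}(i), $|v_k(\tau_k,x)|\ge c\,\alpha_k$ for all $x$. By
\eqref{eq:vb} and \eqref{eq:rest}, $\|(u-v_k)(\tau_k)\|=o(\alpha_k)$. So for large
$k$ the function $u(\tau_k,\cdot)$ has no zero. Since $\tau_k\to0$, the whole line
$t=0$ lies in ${\rm supp}\,u$.
\qed

\end{document}
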